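# A SHORT PROOF OF CLUSTER REPULSION ON UNIMODULAR GRAPHS

Claude

*Autonomous unpublished manuscript*

Timár proved that in Bernoulli percolation on a unimodular quasi-transitive graph, no two clusters are adjacent at infinitely many places. We give a short, elementary proof. Besides the Mass Transport Principle, its main tools are a count of the leaves of a tree, a zero–one law and Menger's theorem for two paths.

*AMS subject classifications.* Primary 60K35, 82B43.

*Key words and phrases.* Cluster repulsion, touching clusters, mass transport, encounter points.

**1. Introduction.** Throughout, $G$ is an infinite, connected, locally finite, quasi-transitive graph whose automorphism group is unimodular, and $d$ is its maximal degree. A *cluster* of a bond percolation on $G$ is a component of the open subgraph. We write $H\setminus X$ for the graph obtained from $H$ by deleting the vertices of $X$.

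For distinct clusters $C$ and $D$, let $\tau(C,D)$ consist of the vertices of $C$ with a $G$-neighbor in $D$. We say that $C$ and $D$ *touch infinitely* if this set is infinite. By local finiteness, the relation is symmetric.

Häggström, Peres and Schonmann [5] asked whether clusters of Bernoulli percolation on a quasi-transitive graph can touch infinitely. Timár [10] settled the unimodular case, and our purpose is to give a simpler proof of his theorem.

THEOREM 1.1. *For every $p\in[0,1]$, almost surely no two clusters of Bernoulli($p$) bond percolation on $G$ touch infinitely.*

The argument in [10] has three steps. The first produces a touching set with at least three ends. It uses the indistinguishability theorem of [8], and it excludes the two-ended case by constructing special cutedges and estimating the effect of closing them. The second step builds an invariant forest of exponential growth, and the third derives a contradiction by mass transport. Bell, Chu, Rodgers, Terlov and Tserunyan [1] extended the theorem to heavy touching sets in nonunimodular graphs. Both of their proofs pass through a strengthened form of the first step. One of them then avoids the other two steps: it shows that the partition into touching sets is hyperfinite, and contradicts this with a criterion from the theory of measured equivalence relations.

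The proof below needs no indistinguishability, special cutedges, invariant forests or measured equivalence relations. It does borrow several ideas. The transport for pairs of clusters, and the rewiring along two disjoint paths in a block, come from [10]. Approaching $p$ from below, through parameters at which all touching sets are finite, is the idea of [1]. We also adapt the counting argument of Burton and Keane [3] (see [6] for another relative version of it) and the zero–infinity argument of Newman and Schulman [9]. The main new points are Lemma 2.5, which replaces the analysis of two-ended touching sets, and the use of Lemma 2.4 as a degree bound, which together with Lemma 2.6 replaces indistinguishability.

We use the Mass Transport Principle in the following standard form ([2], Section 3; [7], Section 8.2). If $o_1,\dots,o_L$ represent the vertex orbits of $G$, then there are constants $a_1,\dots,a_L>0$ such that

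$$\sum_i a_i\sum_y m(o_i,y)=\sum_i a_i\sum_y m(y,o_i)\tag{1.1}$$

for every $m:V(G)^2\to[0,\infty]$ that is invariant under the diagonal action of the automorphism group. The proof of Theorem 1.1 uses it only through the next statement.

PROPOSITION 1.2. *There is a constant $\kappa=\kappa(G)$ with the following property. Given an invariant percolation on $G$, suppose that a measurable, equivariant rule assigns an almost surely finite vertex set $F(C,D)$ to each ordered pair of distinct clusters. Then for every vertex $y$ and every $M>0$,*

$$\mathbf P\big[\,y\in F(C,D)\text{ for some pair with }|\tau(C,D)|\ge M|F(C,D)|\,\big]\le \kappa/M.$$

*In particular, almost surely $F(C,D)$ is empty for all pairs that touch infinitely.*

PROOF. Whenever $F(C,D)$ is nonempty, each point of $\tau(C,D)$ distributes a unit of mass evenly over it. A vertex belongs to at most $d$ of the sets $\tau(C,D)$, so it sends at most $d$. By (1.1), $y$ receives at most $\kappa:=d\sum_i a_i/\min_i a_i$ in expectation. On the displayed event it receives at least $M$. For the last assertion, let $M\to\infty$. □

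We may assume $0<p<1$. Changing the states of a fixed finite set of edges preserves null sets, and there are only countably many such changes. Hence:

(M) *If a property holds almost surely, then almost surely it holds for every configuration that differs from the sampled one in finitely many edges.*

Our modifications will usually begin by *isolating* a finite vertex set $W$, that is, closing all edges with an endpoint in $W$. If a cluster $C$ meets $W$, then $C\setminus W$ has finitely many components, called the *pieces* of $C$. Each piece is a cluster of the new configuration. It was joined to a vertex of $C\cap W$ by an open edge; choose one such edge and call it the *link* of the piece. A cluster disjoint from $W$ is its own only piece. By the pigeonhole principle, if $C$ and $D$ touch infinitely, then so do some piece of $C$ and some piece of $D$.

The plan is as follows. A count at parameters slightly below $p$ shows that a cluster $D$ touches infinitely at most two clusters in each component of $G\setminus D$. It follows that two clusters which both touch $D$ infinitely cannot touch each other in a finite nonempty set. If the theorem failed, however, some block of $G$ would carry infinitely many pairs that touch infinitely, and two of these pairs could be rewired into exactly that forbidden picture.

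**2. Touching sets are finite.** Give the edges independent uniform labels $U_e\in[0,1]$ and put $\omega_q=\{e:U_e<q\}$. Unless another parameter is named, clusters are those of $\omega_p$. The first lemma is an observation from [5].

LEMMA 2.1. *For all but countably many $q\in(0,1)$, almost surely no two clusters of $\omega_q$ touch infinitely.*

PROOF. Let $Z_{xy}$ be the infimum of the $q$ for which $x$ and $y$ are connected in $\omega_q$. Given $\omega_q$, the labels of its closed edges are independent and uniform on $[q,1]$. So if the $\omega_q$-clusters of $x$ and $y$ touch infinitely, then almost surely $Z_{xy}=q$. The countably many variables $Z_{xy}$ have only countably many atoms in total. □

LEMMA 2.2. *Let $\tau$ be a finite set of vertices in a connected graph $C$, and let $n$ be a positive integer. There are at most $8|\tau|/n$ vertices $x$ such that three components of $C\setminus x$ each contain at least $n$ points of $\tau$.*

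PROOF. Let $S$ contain each point of $\tau$ independently with probability $1/n$, and take a minimal subtree $T$ of $C$ containing $S$. Its leaves lie in $S$, so at most $|S|$ vertices have degree at least 3 in $T$. Any $n$ points of $\tau$ include a point of $S$ with probability $1-(1-1/n)^n\ge1/2$. Thus, for each $x$ as in the statement, $S$ meets three components of $C\setminus x$ with probability at least $1/8$, and then $x$ has degree at least 3 in $T$. Since $\mathbf E|S|=|\tau|/n$, the bound follows by taking expectations. □

For $1\le n\le\infty$, call $x\in C$ an *$n$-encounter point* of the pair of clusters $(C,D)$ if three components of $C\setminus x$ each contain at least $n$ points of $\tau(C,D)$.

LEMMA 2.3. *Almost surely no pair of clusters has an $\infty$-encounter point.*

PROOF. Fix a vertex $x$ and a finite $n$. Let $A_q$ be the event that $x$ is an $n$-encounter point of some pair of clusters of $\omega_q$. If $q$ is outside the exceptional set of Lemma 2.1, apply Proposition 1.2 to $\omega_q$, with $F(C,D)$ the set of $n$-encounter points of $(C,D)$. By Lemma 2.2 we may take $M=n/8$, so $\mathbf P[A_q]\le8\kappa/n$.

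Suppose that $x$ is an $\infty$-encounter point of $(C,D)$ in $\omega_p$. Choose $n$ points of $\tau(C,D)$ in each of three components of $C\setminus x$, and a neighbor in $D$ of each chosen point. Finitely many open edges suffice to connect each of the three groups within $C\setminus x$, to connect the groups to $x$, and to connect the chosen neighbors within $D$. For all $q<p$ close enough to $p$, these edges belong to $\omega_q$. Since $\omega_q\subset\omega_p$, the two clusters remain distinct and $x$ still separates the groups, so $A_q$ occurs.

Fatou's lemma along nonexceptional values $q\uparrow p$ now shows that $x$ is an $\infty$-encounter point with probability at most $8\kappa/n$. Let $n\to\infty$. □

LEMMA 2.4. *Almost surely, for every cluster $D$, each component of $G\setminus D$ contains at most two clusters that touch $D$ infinitely.*

PROOF. Suppose that one component contains three such clusters $C_1,C_2,C_3$. Take a finite tree $T\subset G\setminus D$ meeting all three, and isolate $V(T)$. Each $C_i$ has a piece that touches $D$ infinitely, with a link ending at some $w_i\in V(T)$. Open these three links and the edges of $T$. The vertex common to the three paths in $T$ between $w_1,w_2,w_3$ separates the three pieces in the resulting cluster, so it is an $\infty$-encounter point. By Lemma 2.3 and (M), this happens with probability 0. □

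LEMMA 2.5. *Almost surely, whenever distinct clusters $C$ and $K$ both touch a third cluster $D$ infinitely, $\tau(C,K)$ is empty or infinite.*

PROOF. For a pair $(C,D)$ that touches infinitely, let $F(C,D)$ be the union of the sets $\tau(C,K)$ over all clusters $K\ne C,D$ such that $K$ touches $D$ infinitely and $\tau(C,K)$ is finite and nonempty. For other pairs, let $F(C,D)$ be empty. Every such $K$ is adjacent to $C$, so it lies in the same component of $G\setminus D$ as $C$. By Lemma 2.4 there is at most one such $K$. Hence $F(C,D)$ is finite, and by Proposition 1.2 it is empty. □

Recall that being equal or lying on a common cycle is an equivalence relation on the edges of a graph; its classes are the *blocks* ([4], Section 3.1). Any two edges between distinct clusters $C$ and $D$ lie on a cycle, completed by one path in $C$ and one in $D$. So all edges between $C$ and $D$ belong to one block, which we say *carries* the pair.

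LEMMA 2.6. *For each block $B$, the number $N$ of unordered pairs of clusters that touch infinitely and are carried by $B$ is almost surely $0$ or $\infty$.*

PROOF. We may assume that $B$ is infinite. Since $G$ has finitely many edge orbits, infinitely many edges of $B$ lie in one orbit. An automorphism taking one of them to another preserves $B$. The automorphisms preserving $B$ can therefore move any finite set arbitrarily far away. By the usual zero–one law, $N$, which is invariant under them, is almost surely constant.

Suppose that $0<N<\infty$, and open an edge between a counted pair $\{C,D\}$. That pair is lost. If $\{C\cup D,K\}$ is counted afterwards, then $\{C,K\}$ or $\{D,K\}$ was counted before, and all other pairs are unchanged. So $N$ strictly decreases, contradicting (M). □

PROOF OF THEOREM 1.1. Suppose that the theorem fails. There are countably many blocks, so by Lemma 2.6, with positive probability some block carries infinitely many pairs that touch infinitely. By (M), we can fix such a configuration for which the conclusions of Lemmas 2.4 and 2.5 hold after every finite modification.

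Take six of these pairs, $\{C_i,D_i\}$ for $1\le i\le6$; a cluster may occur in several of them. Let $e_i$ be an edge between $C_i$ and $D_i$. For each $i\ge2$ choose a cycle through $e_1$ and $e_i$, and let $\Gamma$ be the union of these cycles. As they share an edge, $\Gamma$ is a finite 2-connected graph. Isolate $V(\Gamma)$. For each $i$, choose pieces $C_i'$ of $C_i$ and $D_i'$ of $D_i$ that touch infinitely. Their links end at vertices $c_i\in C_i$ and $d_i\in D_i$ of $\Gamma$, and in particular $c_i\neq d_i$.

Form a graph $H$ on the chosen pieces by joining two of them when they touch infinitely. For any chosen piece $X$, all the others lie in the component of $G\setminus X$ that contains $\Gamma$. By Lemma 2.4, the degrees in $H$ are at most 2. Consequently, at most five edges of $H$ have an endpoint that is equal or adjacent in $H$ to $C_1'$ or $D_1'$. The six edges $\{C_i',D_i'\}$ are distinct, so one of them, say $\{C_2',D_2'\}$, is not among these. Thus $C_1',D_1',C_2',D_2'$ are distinct, and neither of the first two touches either of the last two infinitely.

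No single vertex separates $\{c_1,d_1\}$ from $\{c_2,d_2\}$ in $\Gamma$. By Menger's theorem ([4], Section 3.3), these sets are joined by two vertex-disjoint paths $P,Q\subset\Gamma$, possibly of length 0. After exchanging the names in the second pair if necessary, $P$ joins $c_1$ to $c_2$ and $Q$ joins $d_1$ to $d_2$. Open $P$, $Q$ and the links of $C_1'$, $D_1'$ and $D_2'$, leaving the link of $C_2'$ closed. We obtain three distinct clusters, with vertex sets

$$C=C_1'\cup P,\qquad K=C_2',\qquad D=D_1'\cup Q\cup D_2'.$$

Both $C$ and $K$ touch $D$ infinitely. The set $\tau(C,K)$ contains $c_2$, and it is finite because it lies in $\tau(C_1',C_2')\cup P$. This contradicts Lemma 2.5. □

REMARK 2.7. Remark 2.6 of [10] extends the theorem to every invariant bond percolation $\omega$ that is *insertion and deletion tolerant*, meaning that opening or closing a fixed edge takes events of positive probability to events of positive probability. The present proof gives this as well. Principle (M) still holds, and independence was otherwise needed only for Lemmas 2.1 and 2.6.

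To replace Lemma 2.1, take the labels independent of $\omega$ and redefine $\omega_q=\{e\in\omega:U_e<q\}$. For edges $f$ and $e\in\omega$, let each endpoint of $f$ send mass 1 to each endpoint of $e$ if the endpoints of $f$ are connected in $\omega_{U_e}\cup\{e\}$ but not in $\omega_{U_e}$. The labels are distinct, so there is at most one such $e$ for each $f$. By (1.1), every vertex almost surely receives finite mass. Let $A(e,q)$ be the event that the endpoints of $e$ lie in clusters of $\omega_q\setminus\{e\}$ that touch infinitely. If $e\in\omega$ and $A(e,U_e)$ occurs, these endpoints receive infinite mass. Since $A(e,q)$ does not involve $U_e$, Fubini's theorem gives $\mathbf P[e\in\omega,\ A(e,q)]=0$ for almost every $q$. It does not involve the state of $e$ either, so insertion tolerance gives $\mathbf P[A(e,q)]=0$. The conclusion of Lemma 2.1 therefore holds for almost every $q$, and Lemma 2.3 follows by letting $q\uparrow1$.

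For Lemma 2.6, it suffices that finite modifications almost surely leave $N$ unchanged. Approximate $\{N=k\}$ within $2^{-j}$ by a cylinder event $E_j$. After applying an automorphism that preserves $B$, we may assume that $E_j$ depends only on edges at distance at least $j$ from a fixed vertex. By the Borel–Cantelli lemma, $\{N=k\}$ agrees almost surely with the tail event $\limsup_j E_j$. Now apply (M).

QUESTION 2.8. Do Lemmas 2.3 and 2.5 hold for Bernoulli percolation on nonunimodular quasi-transitive graphs? The rest of the proof does not use unimodularity, so a positive answer would settle the question of [5] in full.
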